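\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\subsection}[1]{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\newcommand{\np}{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A linear threshold for independence of powers]{A linear threshold for the independence of powers of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Marco, Koiran and Pecatte conjectured that $s$ distinct complex polynomials $(x-a_i)^{e_i}$ are linearly independent once the exponents exceed a linear function of $s$. Counting zeros of the Wronskian gives a quadratic threshold. We prove the linear threshold for nodes $a_i$ in any fixed finite set, with a constant depending on that set. More generally, we prove it for powers of finitely many fixed functions on a curve. The proof rests on a criterion for a Wronskian not to vanish at a given point. The same criterion shows that a polynomial with $t$ terms which vanishes on a fixed plane curve, other than a translate of a subtorus, has two exponents at distance $O(\sqrt t)$. This order is optimal.
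\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article concerns linear relations among many high powers of functions on a complex algebraic curve. The standard way to exclude such a relation is to count the zeros of a Wronskian. For a relation with $s$ terms, the count contains the quantity $s(s-1)/2$, and the resulting bounds are quadratic in $s$. In several problems the truth is expected to be linear.

Here we obtain bounds of the correct order in two such problems. In place of a global count of zeros, we show that the Wronskian is non-zero at one suitably chosen point. We recall the problems in \S\ref{motivation}. In \S\ref{results} we state what we prove and what remains open.

\subsection{Motivation}\label{motivation}
A \emph{shifted power} is a polynomial $(x-a)^e$. We call $a\in\CC$ its \emph{node} and $e$ its \emph{exponent}. Kayal, Koiran, Pecatte and Saha \cite{KKPS} studied how many shifted powers are needed to express a given polynomial of degree $d$, and obtained lower bounds of order $\sqrt d$. For real nodes, Garc\'ia-Marco and Koiran \cite{GK} obtained lower bounds of order $d$. Their proof uses Birkhoff interpolation and depends on Rolle's theorem. For complex nodes, Garc\'ia-Marco, Koiran and Pecatte proposed:

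\medskip
\noindent{\bf Conjecture} (\cite{GKP}){\bf .} There are absolute constants $a$ and $b$ such that, for all large $s$, any $s$ distinct shifted powers with exponents at least $as+b$ are linearly independent over $\CC$.
\medskip

As explained in \cite{GKP}, this holds for real nodes, while for complex nodes the Wronskian gives a threshold quadratic in $s$. We know of no better threshold in the literature, even when all nodes are taken from three fixed non-collinear points.

The same quadratic term appears in the theorem of Brownawell--Masser \cite{BM} and Voloch \cite{Vol} on vanishing sums of units in function fields. It also appears in the theorem of Koiran--Skomra \cite{KS}: a plane curve of degree $d$ and a plane curve with $t$ monomials have multiplicity at most $\frac52d^2t^2$ at an isolated intersection point with non-zero coordinates. In results on Fermat type equations, such as Toda's \cite{Toda}, it takes the form of a hypothesis that $\sum 1/e_i$ be at most about $1/s$.

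\subsection{Statement of results and outline of the proofs}\label{results}
For powers of finitely many fixed functions, our main result replaces this $1/s$ by a constant.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected Riemann surface and let $f_1,\dots,f_N$ be non-constant meromorphic functions on $X$. Suppose that $f_j^m/f_k^n$ is non-constant for all $j\neq k$ and all positive integers $m,n$. Then there is a constant $c>0$, depending only on $f_1,\dots,f_N$, with the following property. If $(j_1,e_1),\dots,(j_s,e_s)$ are distinct elements of $\{1,\dots,N\}\times\ZZ_{>0}$ and
$$\frac1{e_1}+\dots+\frac1{e_s}\leq c,$$
then $f_{j_1}^{e_1},\dots,f_{j_s}^{e_s}$ are linearly independent over $\CC$.
\end{theorem}

The number $s$ is arbitrary, and no gaps between the exponents are required. For shifted powers we deduce:

\begin{corollary}\label{cor:shifted}
Let $S\subseteq\CC$ be a finite set. There is a constant $C_S$ such that:
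\begin{enumerate}
\item[(a)] any $s$ distinct shifted powers with nodes in $S$ and exponents at least $C_Ss$ are linearly independent;
\item[(b)] if $\sum_{i=1}^s c_i(x-a_i)^{e_i}=0$, where the pairs $(a_i,e_i)\in S\times\ZZ_{\geq0}$ are distinct and the $c_i\in\CC$ are non-zero, then $d=\max_i e_i$ satisfies
$$d\leq C_S\,s\,(1+\log(d+1)).$$
\end{enumerate}
\end{corollary}

Part (a) is the assertion of the conjecture for each fixed set of nodes, and its order in $s$ is optimal, see \S\ref{sharp}. We do not prove the conjecture in full: it asks for an absolute constant, and our $C_S$ depends on the number and position of the nodes. Part (b) shows that, for fixed $S$ and $b\notin S$, writing $(x-b)^d$ as a combination of shifted powers with nodes in $S$ takes $\gg d/\log d$ terms. Taylor's formula does it with $d+1$ terms.

Our second result allows monomials in two functions. Let $Y\subseteq(\CC^\times)^2$ be an irreducible algebraic curve, let $p$ be a smooth point of $Y$, and let $z$ be a local parameter at $p$. We call $p$ \emph{non-critical} if the values at $p$ of $x'/x$ and $y'/y$, with derivatives taken in $z$, are linearly independent over $\RR$. We measure distances between exponents in $\ZZ^2$ with the Euclidean norm.

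\begin{theorem}\label{thm:curve}
Let $Y\subseteq(\CC^\times)^2$ be an irreducible curve which is not a translate of a subtorus.
\begin{enumerate}
\item[(a)] For each non-critical point $p$ there is a constant $B_p$ with the following property. If a Laurent polynomial has $t\geq1$ terms, with exponents at mutual distances at least $B_p\sqrt t$, then its restriction to $Y$ vanishes at $p$ to order at most $t-1$.
\item[(b)] There is a constant $B_Y$ such that every non-zero Laurent polynomial with $t$ terms which vanishes on $Y$ has two distinct exponents at distance less than $B_Y\sqrt t$.
\end{enumerate}
\end{theorem}

For the distance in (b), the theorem of Brownawell--Masser and Voloch together with the box principle gives $O(t^{3/2})$. The order $\sqrt t$ is optimal for every $Y$, see \S\ref{sharp2}. Part (a) needs the exponents to be separated, so it does not improve the bound of \cite{KS} for arbitrary supports.

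Both theorems follow from Theorem \ref{thm:wronskian}. Roughly, it says that the Wronskian of $u_1,\dots,u_s$ is non-zero at a point, provided that the differences of the logarithmic derivatives $\omega_i=u_i'/u_i$ vary slowly near that point and the sums $\sum_{k\neq i}|\omega_i-\omega_k|^{-1}$ are below an absolute constant. The theorem also allows many of the $\omega_i$ to be close together, as long as they belong to one holomorphic family. This is what happens for the powers of a single function.

To prove it, we remove the $u_i$ one at a time by the transformation of Darboux and Crum \cite{Crum}. Each removal costs a derivative, and we pay for it by shrinking the disc on which we work. Trading derivatives for radius by means of weighted bounds is Nagumo's method for the Cauchy--Kovalevskaya theorem, see \cite{Nagumo} and \cite{Walter}. Two further points keep the total loss of radius bounded independently of $s$. The first is the identity in Lemma \ref{lem:identity}, by which the relative change in $\omega_i-\omega_k$ is small however close $\omega_i$ and $\omega_k$ may be. The second is that each family has its own radius, and that we always remove a function from the family whose radius is largest.

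We prove Theorem \ref{thm:wronskian} in \S\S\ref{systems}--\ref{nonvanishing}, Theorem \ref{thm:main} and Corollary \ref{cor:shifted} in \S\ref{proofs}, and Theorem \ref{thm:curve} in \S\ref{curves}.

\section{Preliminaries: Wronskians and Cauchy estimates}\label{prelim}

In this section we collect three elementary facts. We write $D(r)=\{z\in\CC:|z|<r\}$. A prime always denotes the derivative in $z$, and $\partial E$ denotes the boundary of a set $E\subseteq\CC$.

\subsection{Wronskians}
For holomorphic germs $u_1,\dots,u_s$ at $0$, we put $W(u_1,\dots,u_s)=\det\big(u_i^{(k-1)}\big)_{1\leq i,k\leq s}$. If this is non-zero at $0$, then every non-trivial linear combination of the $u_i$ vanishes at $0$ to order at most $s-1$. In particular the $u_i$ are then linearly independent.

\begin{lemma}[Compare with \cite{Crum}]\label{lem:crum}
Suppose that $s\geq2$ and that no $u_i$ vanishes at $0$. Put $\omega_i=u_i'/u_i$. Then
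$$W(u_1,\dots,u_s)=u_1\,W\big((\omega_2-\omega_1)u_2,\dots,(\omega_s-\omega_1)u_s\big).$$
\end{lemma}

\begin{proof}
Use the rule $W(gv_1,\dots,gv_n)=g^nW(v_1,\dots,v_n)$ twice. First, the left side equals $u_1^sW((u_2/u_1)',\dots,(u_s/u_1)')$. Second, this equals the right side, because $u_1(u_i/u_1)'=(\omega_i-\omega_1)u_i$.
\end{proof}

\subsection{Two estimates}
The first is a case of Nagumo's lemma and the second is a form of the maximum principle.

\begin{lemma}\label{lem:nagumo}
If $\psi$ is holomorphic on $D(r)$ and $|\psi(z)|\leq(r-|z|)^{-1/2}$ there, then $|\psi'(z)|\leq3(r-|z|)^{-3/2}$.
\end{lemma}

\begin{proof}
Put $y=r-|z|$. Cauchy's estimate on the circle of radius $y/2$ about $z$ gives the bound $(y/2)^{-3/2}\leq3y^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $E$ be a single point or a non-empty proper open subset of $\CC$. Let $h$ be a function on $E$, holomorphic if $E$ is open. Let $\nu\in\CC$ satisfy $\dist(\nu,\partial E)>0$. If $|(\lambda-\nu)h(\lambda)|\leq M$ on $E$, then $|h|\leq M/\dist(\nu,\partial E)$ on $E$.
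\end{lemma}

\begin{proof}
Put $\rho=\dist(\nu,\partial E)$. The bound is clear where $|\lambda-\nu|\geq\rho$. The disc $|\lambda-\nu|<\rho$ does not meet $\partial E$, so it is either disjoint from $E$ or contained in $E$. In the second case, apply the maximum principle on the circles $|\lambda-\nu|=\rho'$ and let $\rho'$ increase to $\rho$.
\end{proof}

\section{Systems of frequencies and their Darboux transforms}\label{systems}

In this section we define the objects on which our induction runs, and we compute the effect on them of the transformation in Lemma \ref{lem:crum}.

\subsection{Definition}\label{def:system}
A \emph{system of frequencies} consists of:
\begin{enumerate}
\item[(a)] finitely many disjoint sets $E_j\subseteq\CC$, called \emph{pieces}, each of which is a single point or a non-empty proper open set;
\item[(b)] a \emph{radius} $r_j>0$ for each piece;
\item[(c)] for each $\lambda\in E_j$, a holomorphic function $\omega_\lambda$ on $D(r_j)$, such that $(z,\lambda)\mapsto\omega_\lambda(z)$ is holomorphic on $D(r_j)\times E_j$ when $E_j$ is open.
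\end{enumerate}

A \emph{pair} is an element $(\lambda,\mu)$ of some $E_j\times E_k$, where $\lambda=\mu$ is allowed only in an open piece. Its radius is $r_{\lambda\mu}=\min(r_j,r_k)$. On $D(r_{\lambda\mu})$ we put
\begin{equation}\label{eq:G}
G_{\lambda\mu}=\frac{\omega_\lambda-\omega_\mu}{\lambda-\mu},
\end{equation}
interpreted as $\partial\omega_\lambda/\partial\lambda$ when $\lambda=\mu$. This function is symmetric in $\lambda$ and $\mu$. It is holomorphic in $z$ and in each of $\lambda,\mu$ that ranges over an open piece.

We call the system \emph{non-degenerate} if no $G_{\lambda\mu}$ has a zero in $D(r_{\lambda\mu})$. We then put $\psi_{\lambda\mu}=G_{\lambda\mu}'/G_{\lambda\mu}$, so that
\begin{equation}\label{eq:psi}
(\omega_\lambda-\omega_\mu)'=(\omega_\lambda-\omega_\mu)\,\psi_{\lambda\mu}.
\end{equation}

\subsection{The Darboux transform}\label{def:darboux}
Consider a non-degenerate system, and let $\nu$ be a point of a piece whose radius is maximal. If that piece is $\{\nu\}$, then we delete it. For $\lambda$ in a remaining piece $E_j$ we put
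$$\widetilde\omega_\lambda=\omega_\lambda+\psi_{\lambda\nu}.$$
By maximality $r_{\lambda\nu}=r_j$, so $\widetilde\omega_\lambda$ is holomorphic on all of $D(r_j)$. Thus we have a new system, which we call the \emph{Darboux transform at $\nu$}. We write $\widetilde G_{\lambda\mu}$ for its functions \eqref{eq:G}.

By \eqref{eq:psi}, if $\lambda\neq\nu$ and $u$ has logarithmic derivative $\omega_\lambda$, then $(\omega_\lambda-\omega_\nu)u$ has logarithmic derivative $\widetilde\omega_\lambda$.

\begin{lemma}\label{lem:identity}
For a pair $(\lambda,\mu)$ of the transformed system, define $\eta_{\lambda\mu}$ on $D(r_{\lambda\mu})$ by $\widetilde G_{\lambda\mu}=G_{\lambda\mu}(1+\eta_{\lambda\mu})$. Then
\begin{equation}\label{eq:identity}
(\lambda-\nu)\,\eta_{\lambda\mu}=\frac{\psi_{\lambda\mu}-\psi_{\mu\nu}}{G_{\lambda\nu}}.
\end{equation}
\end{lemma}

\begin{proof}
Two of $\lambda,\mu,\nu$ can coincide only inside an open piece. So, by continuity, we may assume that they are distinct. From the definitions,
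$$\eta_{\lambda\mu}=\frac{\psi_{\lambda\nu}-\psi_{\mu\nu}}{\omega_\lambda-\omega_\mu}.$$
Differentiating $\omega_\lambda-\omega_\nu=(\omega_\lambda-\omega_\mu)+(\omega_\mu-\omega_\nu)$ and using \eqref{eq:psi}, we get
$$(\omega_\lambda-\omega_\nu)\psi_{\lambda\nu}=(\omega_\lambda-\omega_\mu)\psi_{\lambda\mu}+(\omega_\mu-\omega_\nu)\psi_{\mu\nu}.$$
Subtracting $(\omega_\lambda-\omega_\nu)\psi_{\mu\nu}$ from both sides gives
$$(\omega_\lambda-\omega_\nu)(\psi_{\lambda\nu}-\psi_{\mu\nu})=(\omega_\lambda-\omega_\mu)(\psi_{\lambda\mu}-\psi_{\mu\nu}).$$
Hence $(\omega_\lambda-\omega_\nu)\eta_{\lambda\mu}=\psi_{\lambda\mu}-\psi_{\mu\nu}$, which is \eqref{eq:identity}.
\end{proof}

\section{A non-vanishing theorem for Wronskians}\label{nonvanishing}

We now give bounds which survive the Darboux transform, with the same constants, once the radii are decreased slightly.

\subsection{Definition}\label{def:tame}
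A non-degenerate system is \emph{tame} if its radii lie in $[\frac12,1]$ and every pair satisfies
\begin{align}
|\psi_{\lambda\mu}(z)|&\leq(r_{\lambda\mu}-|z|)^{-1/2}\quad\text{for }z\in D(r_{\lambda\mu}),\label{eq:tame1}\\
\big|\log|G_{\lambda\mu}(0)|\big|&\leq1-r_{\lambda\mu}.\label{eq:tame2}
\end{align}
The integral of $|\psi_{\lambda\mu}|$ along a segment from $0$ is then at most $2$. Since $\exp(3)<21$, a tame system satisfies
\begin{equation}\label{eq:Glower}
|G_{\lambda\mu}(z)|^{-1}\leq21\quad\text{for }z\in D(r_{\lambda\mu}).
\end{equation}
Deleting pieces preserves tameness.

\begin{proposition}\label{prop:step}
Consider a tame system and a point $\nu$ of a piece of maximal radius. For each piece $E_j\neq\{\nu\}$ put
$$\Delta_j=\frac{700}{\dist(\nu,\partial E_j)},\qquad\widetilde r_j=r_j-\Delta_j,$$
and suppose that $\Delta_j$ is finite and $\widetilde r_j\geq\frac12$. Then the Darboux transform at $\nu$, restricted to the radii $\widetilde r_j$, is tame.
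\end{proposition}

\begin{proof}
Let $(\lambda,\mu)\in E_j\times E_k$ be a pair of the transformed system. By symmetry we may assume that $r_j\leq r_k$. Put $r=r_j$, $\Delta=\Delta_j$ and $\widetilde r=\min(\widetilde r_j,\widetilde r_k)$. Then
\begin{equation}\label{eq:radii}
r_{\lambda\mu}=r,\qquad\widetilde r\leq r-\Delta,\qquad\Delta\leq\tfrac12.
\end{equation}

Fix $z\in D(r)$ and put $y=r-|z|$, so that $0<y\leq1$. The piece containing $\nu$ has maximal radius, so each of the pairs $(\lambda,\mu)$, $(\mu,\nu)$ and $(\lambda,\nu)$ has radius at least $r$. By \eqref{eq:tame1} and Lemma \ref{lem:nagumo}, the three corresponding functions $\psi$ satisfy
$$|\psi(z)|\leq y^{-1/2},\qquad|\psi'(z)|\leq3y^{-3/2}.$$
The derivative of \eqref{eq:identity} is
$$(\lambda-\nu)\,\eta'_{\lambda\mu}=\frac{\psi'_{\lambda\mu}-\psi'_{\mu\nu}-(\psi_{\lambda\mu}-\psi_{\mu\nu})\psi_{\lambda\nu}}{G_{\lambda\nu}}.$$
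Using \eqref{eq:Glower} in this formula and in \eqref{eq:identity}, we obtain
\begin{align*}
|(\lambda-\nu)\eta_{\lambda\mu}(z)|&\leq42\,y^{-1/2},\\
|(\lambda-\nu)\eta'_{\lambda\mu}(z)|&\leq21\,(6y^{-3/2}+2y^{-1})\leq168\,y^{-3/2}.
\end{align*}
For fixed $z$ and $\mu$ these bounds hold for every $\lambda\in E_j$. If $E_j$ is open, then $\eta_{\lambda\mu}(z)$ and $\eta'_{\lambda\mu}(z)$ are holomorphic in $\lambda$. So Lemma \ref{lem:max} gives
\begin{equation}\label{eq:eta}
|\eta_{\lambda\mu}(z)|\leq\frac{42}{700}\,\Delta y^{-1/2},\qquad|\eta'_{\lambda\mu}(z)|\leq\frac{168}{700}\,\Delta y^{-3/2}.
\end{equation}

Now let $z\in D(\widetilde r)$. Then $y>\Delta$ by \eqref{eq:radii}, and so $|\eta_{\lambda\mu}(z)|\leq\frac12$. In particular $\widetilde G_{\lambda\mu}(z)\neq0$, which proves non-degeneracy. The logarithmic derivative of $\widetilde G_{\lambda\mu}$ is
$$\widetilde\psi_{\lambda\mu}=\psi_{\lambda\mu}+\frac{\eta'_{\lambda\mu}}{1+\eta_{\lambda\mu}}.$$
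By \eqref{eq:eta}, the convexity of $y\mapsto y^{-1/2}$ and \eqref{eq:radii},
$$|\widetilde\psi_{\lambda\mu}(z)|\leq y^{-1/2}+\tfrac12\Delta y^{-3/2}\leq(y-\Delta)^{-1/2}\leq(\widetilde r-|z|)^{-1/2}.$$
This is \eqref{eq:tame1} for the new system.

Finally, at $z=0$ we have $y=r\geq\frac12$. So \eqref{eq:eta} gives
$$\big|\log|1+\eta_{\lambda\mu}(0)|\big|\leq2|\eta_{\lambda\mu}(0)|\leq\Delta.$$
Therefore $\big|\log|\widetilde G_{\lambda\mu}(0)|\big|\leq1-r+\Delta\leq1-\widetilde r$, which is \eqref{eq:tame2}.
\end{proof}

\np Iterating Proposition \ref{prop:step}, we obtain our criterion.

\begin{theorem}\label{thm:wronskian}
Consider a system of frequencies whose radii all equal $R>0$, and in which $\omega_\lambda(0)=\lambda$ for every $\lambda$. Suppose that, for all $\lambda\neq\mu$, the function $\omega_\lambda-\omega_\mu$ has no zero in $D(R)$ and
\begin{equation}\label{eq:H1}
|\omega'_\lambda-\omega'_\mu|\leq R^{-1}|\omega_\lambda-\omega_\mu|\quad\text{on }D(R).
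\end{equation}
Let $\lambda_1,\dots,\lambda_s$ be distinct points of $\bigcup_jE_j$ such that, for every $j$,
\begin{equation}\label{eq:H2}
\sum_{i\,:\,E_j\neq\{\lambda_i\}}\frac1{\dist(\lambda_i,\partial E_j)}\leq\frac R{1400}.
\end{equation}
Let $u_1,\dots,u_s$ be holomorphic germs at $0$ with $u_i(0)\neq0$ and $u_i'/u_i=\omega_{\lambda_i}$. Then $W(u_1,\dots,u_s)(0)\neq0$.
\end{theorem}

\begin{proof}
Replacing $u_i(z)$ by $u_i(Rz)$, $E_j$ by $RE_j$, $\lambda_i$ by $R\lambda_i$ and $\omega_\lambda(z)$ by $R\,\omega_{\lambda/R}(Rz)$, we may assume that $R=1$. For $\lambda\neq\mu$ we then have $G_{\lambda\mu}(0)=1$ and $|\psi_{\lambda\mu}|\leq1$ on $D(1)$. Hence $|G_{\lambda\mu}|\geq\exp(-1)$ there. By continuity these three statements also hold for $\lambda=\mu$ in an open piece. So the system is tame.

It is now enough to prove the following claim, in which we no longer require that $\omega_\lambda(0)=\lambda$. Suppose that $\lambda_1,\dots,\lambda_s$ are distinct points in the pieces of a tame system, and that
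\begin{equation}\label{eq:budget}
r_j-\sum_{i\,:\,E_j\neq\{\lambda_i\}}\frac{700}{\dist(\lambda_i,\partial E_j)}\geq\frac12\quad\text{for every }j.
\end{equation}
Then $W(u_1,\dots,u_s)(0)\neq0$ whenever $u_i(0)\neq0$ and $u_i'/u_i=\omega_{\lambda_i}$ for all $i$.

We use induction on $s$. The case $s=1$ is clear, so let $s\geq2$. Delete the pieces which contain no $\lambda_i$. Then renumber the $\lambda_i$ so that $\lambda_1$ lies in a piece of maximal radius.

By \eqref{eq:budget}, Proposition \ref{prop:step} applies with $\nu=\lambda_1$. The resulting tame system satisfies \eqref{eq:budget} for the points $\lambda_2,\dots,\lambda_s$, because each radius has decreased by exactly the term with $i=1$. For $i\geq2$, the germ $\widetilde u_i=(\omega_{\lambda_i}-\omega_{\lambda_1})u_i$ is non-zero at $0$ by non-degeneracy. Its logarithmic derivative is $\widetilde\omega_{\lambda_i}$, by \S\ref{def:darboux}. The induction hypothesis gives $W(\widetilde u_2,\dots,\widetilde u_s)(0)\neq0$, and Lemma \ref{lem:crum} completes the proof.
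\end{proof}

\section{Proof of main results}\label{proofs}

In this section we apply Theorem \ref{thm:wronskian} with pieces which are open sectors. This gives the following more precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:main2}
Let $X$ and $f_1,\dots,f_N$ be as in Theorem \ref{thm:main}. There are a point $p\in X$, a local parameter $z$ at $p$ and a constant $c>0$ such that
$$W\big(f_{j_1}^{e_1},\dots,f_{j_s}^{e_s}\big)(p)\neq0$$
whenever the $(j_i,e_i)\in\{1,\dots,N\}\times\ZZ_{>0}$ are distinct and $\sum_i1/e_i\leq c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main2} and Theorem \ref{thm:main}]
We first choose $p$. For $j\neq k$, let $g_{jk}$ be the meromorphic function $(df_j/f_j)/(df_k/f_k)$. Suppose that $g_{jk}$ is constant. Comparing residues at a zero of $f_k$ shows that it is rational, and our hypothesis shows that it is not positive. If $g_{jk}$ is not constant, then it is an open map, so the preimage of $\RR\cup\{\infty\}$ is closed and nowhere dense.

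Hence we can choose $p$ such that each $df_j/f_j$ is regular and non-zero at $p$, and no $g_{jk}(p)$ is a positive real number. Fix a local parameter $z$ at $p$ and put $\beta_j=f_j'/f_j$. The numbers $\beta_j(0)$ lie on distinct rays from the origin.

Next we define the system. Choose $0<\theta\leq\pi/4$ such that any two of these rays make an angle of at least $3\theta$, and put $\sigma=\sin(\theta/2)$. Put
$$E_j=\{\lambda\neq0:|\arg(\lambda/\beta_j(0))|<\theta\},\qquad b_j=\beta_j/\beta_j(0),$$
and let $\omega_\lambda=\lambda b_j$ for $\lambda\in E_j$. Choose $M,R>0$ such that every $b_j$ is holomorphic on $D(R)$ with $|b_j'|\leq M$, and such that $MR\leq\sigma/2$. Then $|b_j-1|\leq\sigma/2$ on $D(R)$.

We check \eqref{eq:H1}. If $\lambda\neq\mu$ both lie in $E_j$, then $\omega_\lambda-\omega_\mu=(\lambda-\mu)b_j$ has no zero, and $|b_j'/b_j|\leq2M\leq1/R$. If they lie in different pieces, then they make an angle of at least $\theta$, so $|\lambda-\mu|\geq\sigma(|\lambda|+|\mu|)$. In that case, on $D(R)$,
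$$|\omega_\lambda-\omega_\mu|\geq\frac\sigma2(|\lambda|+|\mu|),\qquad|\omega'_\lambda-\omega'_\mu|\leq M(|\lambda|+|\mu|).$$
Since $2M/\sigma\leq1/R$, this gives \eqref{eq:H1}.

Finally, $u_i=f_{j_i}^{e_i}$ is regular and non-zero at $p$. Its logarithmic derivative is $\omega_{\lambda_i}$, where $\lambda_i=e_i\beta_{j_i}(0)$. The $\lambda_i$ are distinct. For every $j$, both boundary rays of $E_j$ make an angle of at least $\theta$ with $\lambda_i$. So
$$\dist(\lambda_i,\partial E_j)\geq|\lambda_i|\sin\theta\geq e_i\,\beta\sin\theta,\qquad\text{where }\beta=\min_k|\beta_k(0)|.$$
Thus \eqref{eq:H2} holds as soon as $\sum_i1/e_i\leq c$, where
\begin{equation}\label{eq:c}
c=\frac{R\,\beta\sin\theta}{1400}.
\end{equation}
The result now follows from Theorem \ref{thm:wronskian}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shifted}]
Theorem \ref{thm:main} applies to the functions $x-a$ on $\PP^1$, for $a\in S$. Let $c$ be the constant that it provides. We may assume that $c\leq1$, and we put $C_S=2/c$. Part (a) is immediate.

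For (b), suppose that $d>C_Ss(1+\log(d+1))$. For integers $0\leq m<d$ put
$$T(m)=\sum_{i\,:\,e_i\geq m}\frac1{e_i-m+1}.$$
Each $i$ contributes at most $1+\log(d+1)$ to $\sum_mT(m)$. So there is an $m$ with $T(m)<c/2$. No $e_i$ equals this $m$, since $T(m)<1$. Therefore
$$\sum_{i\,:\,e_i>m}\frac1{e_i-m}\leq2T(m)<c.$$
Differentiate the given relation $m$ times. We obtain a relation with non-zero coefficients among the distinct shifted powers $(x-a_i)^{e_i-m}$ for which $e_i>m$. There is at least one such $i$, because $m<d$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{Example}
Let $S$ be the set of $N$th roots of unity, with $N\geq3$. In the proof of Theorem \ref{thm:main2} we may take $p=0$ and $\theta=2\pi/(3N)$. Then $\beta=1$ and $b_j=(1-z/a_j)^{-1}$, so we may take $M=4$ and $R=\sigma/8$. Since $\sin\theta\geq4/(3N)$ and $\sigma\geq2/(3N)$, formula \eqref{eq:c} gives $c\geq1/(12600N^2)$. Thus $s$ distinct shifted powers with these nodes are independent when their exponents are at least $12600N^2s$.

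\subsection{Sharpness}\label{sharp}
The order of the threshold in Corollary \ref{cor:shifted} (a) is optimal whenever $S$ contains two points $a\neq b$. Indeed, the $s=2n+2$ polynomials $(x-a)^e$ and $(x-b)^e$ with $n\leq e\leq2n$ lie in a space of dimension $2n+1$. So they are dependent, although their exponents are at least $s/2-1$.

In Theorem \ref{thm:main} the constant must depend on the functions, even for $N=3$. The identity
$$(1+x^n)^n-(1-x^n)^n=2\sum_{k\text{ odd}}\binom nkx^{kn}$$
is a relation among powers of $1+x^n$, $1-x^n$ and $x$ for which $\sum1/e_i\leq(3+\log n)/n$. Identities of this kind appear in \cite{NS}. Here the functions have unbounded degree, so there is no conflict with the conjecture of \S\ref{motivation}.

\np By the duality used in \cite{GK}, Corollary \ref{cor:shifted} is also a statement about Birkhoff interpolation at complex nodes.

\begin{corollary}
Let $(a_1,k_1),\dots,(a_s,k_s)$ be distinct elements of $S\times\ZZ_{\geq0}$, and let $d\geq C_Ss+\max_ik_i$ be an integer. For all $w_1,\dots,w_s\in\CC$ there is a polynomial $P$ of degree at most $d$ with $P^{(k_i)}(a_i)=w_i$ for all $i$.
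\end{corollary}

\begin{proof}
For polynomials $P,Q$ of degree at most $d$, the sum
$$\langle P,Q\rangle=\sum_{k=0}^d(-1)^kP^{(k)}(x)\,Q^{(d-k)}(x)$$
has zero derivative in $x$. Evaluating at $x=0$ shows that it is a non-degenerate bilinear form. Evaluating at $x=a$ gives
$$\langle P,(x-a)^{d-k}\rangle=(-1)^k(d-k)!\,P^{(k)}(a).$$
The polynomials $(x-a_i)^{d-k_i}$ are independent by Corollary \ref{cor:shifted} (a). Hence so are the linear forms $P\mapsto P^{(k_i)}(a_i)$.
\end{proof}

\section{Sparse polynomials on plane curves}\label{curves}

In this section $Y\subseteq(\CC^\times)^2$ is an irreducible curve which is not a translate of a subtorus. We apply Theorem \ref{thm:wronskian} with pieces which are single points, and we deduce Theorem \ref{thm:curve}.

\begin{proposition}\label{prop:curve}
Let $p$ be a non-critical point of $Y$. There is a constant $c_p>0$ with the following property. If $v_1,\dots,v_t\in\ZZ^2$ are distinct and
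\begin{equation}\label{eq:thin}
\sum_{k\neq i}\frac1{|v_i-v_k|}\leq c_p\quad\text{for every }i,
\end{equation}
then the Wronskian of the restrictions to $Y$ of the monomials with exponents $v_1,\dots,v_t$ is non-zero at $p$.
\end{proposition}

\begin{proof}
Fix a local parameter $z$ at $p$. For $v=(a,b)\in\RR^2$ put $\ell_v=a\,x'/x+b\,y'/y$. For $v\in\ZZ^2$ this is the logarithmic derivative of $x^ay^b$.

As $p$ is non-critical, there is a $\gamma>0$ with $|\ell_v(0)|\geq\gamma|v|$ for all $v$. Choose $M,R>0$ with $MR\leq\gamma/2$ such that every $\ell_v$ is holomorphic on $D(R)$ and satisfies $|\ell_v'|\leq M|v|$ there. On $D(R)$ we then have $|\ell_v|\geq\gamma|v|/2$, and so $|\ell_v'|\leq R^{-1}|\ell_v|$.

Put $\lambda_i=\ell_{v_i}(0)$, $E_i=\{\lambda_i\}$ and $\omega_{\lambda_i}=\ell_{v_i}$. Since $\omega_{\lambda_i}-\omega_{\lambda_k}=\ell_{v_i-v_k}$, these differences have no zeros and satisfy \eqref{eq:H1}. Also $|\lambda_i-\lambda_k|\geq\gamma|v_i-v_k|$. So \eqref{eq:thin} implies \eqref{eq:H2} if we take $c_p=\gamma R/1400$, and Theorem \ref{thm:wronskian} applies.
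\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Suppose that $v_1,\dots,v_t$ have mutual distances at least $\delta$. Fix $i$, and let $\rho_1\leq\dots\leq\rho_{t-1}$ be the distances from $v_i$ to the other points. The disc of radius $\rho_n+\delta/2$ about $v_i$ contains $n+1$ disjoint open discs of radius $\delta/2$. Comparing areas gives
$$\rho_n\geq\frac\delta2\big(\sqrt{n+1}-1\big)\geq\frac{\delta\sqrt n}5.$$
So the sum in \eqref{eq:thin} is at most $10\sqrt t/\delta$. Part (a) now follows from Proposition \ref{prop:curve}, with $B_p=10/c_p$.

For (b) it suffices to find one non-critical point. Since $Y$ is not a translate of a subtorus, $x$ and $y$ are non-constant on $Y$. Suppose that $(dx/x)/(dy/y)$ is constant. Comparing residues on the smooth projective model of $Y$ shows that this constant is rational. Then a non-trivial monomial is constant on $Y$, contrary to our hypothesis. So the ratio is non-constant, and it takes a finite non-real value at some smooth point of $Y$. Such a point is non-critical.
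\end{proof}

\subsection{Sharpness}\label{sharp2}
The bound $t-1$ in Theorem \ref{thm:curve} (a) cannot be lowered, because vanishing at $p$ to order $t-1$ imposes only $t-1$ linear conditions on $t$ coefficients.

For (b), let $d$ be the degree of $Y$. The polynomials of degree at most $m$ restrict to a space of dimension at most $dm+1$ on $Y$. Given $k\geq1$, put $n=2dk$ and consider the $n^2$ monomials $x^{ka}y^{kb}$ with $0\leq a,b<n$. They have degree at most $2k(n-1)$, so their restrictions span a space of dimension at most $n(n-1)+1<n^2$. Hence some non-zero combination of them vanishes on $Y$. It has $t\leq n^2$ terms, and its exponents have mutual distances at least $k\geq\sqrt t/(2d)$. As $k$ is arbitrary, the order $\sqrt t$ in (b) is optimal.

\end{document}
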